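\documentclass[aps,11pt,onecolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\w}{\mathfrak{w}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cnt}{\mathsf{n}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Thermal spectral function at all frequencies and exact quantization in holography}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the thermal spectral function of holographic CFTs at every real frequency and momentum from a closed system of Bethe equations. The result covers scalar primaries of any dimension $d/2\le\Delta\le d$, in any spacetime dimension $d>2$, at timelike, lightlike and spacelike momentum. The Bethe roots are the levels of a real spectral problem joining the AdS boundary to the black hole singularity. The ratio of momentum to frequency enters only through two classical WKB actions, which fix the density of roots. We prove that the equations have a unique solution with this density, and that iterating them converges to the exact spectral function. No divergent series or Borel summation is involved. The known leading non-perturbative correction at large frequency follows from the solution.
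\end{abstract}

\maketitle

%~~~~~~~~~~~~~~~~~~~~~~~~~~~~~~~~~~~~~~~~~~~~~~~
\section{Introduction}\label{sec:intro}
%~~~~~~~~~~~~~~~~~~~~~~~~~~~~~~~~~~~~~~~~~~~~~~~

At high frequency, the thermal spectral function of a conformal field theory (CFT) approaches its vacuum value. The operator product expansion (OPE) governs the power-law corrections. In holographic theories there are also exponentially small corrections, which are tied to geodesics that bounce off the black hole singularity~\cite{FHKS,FL,ACCM}.

Jia and Rangamani~\cite{JR1} organized these corrections into a transseries for $d=4$ and $\Delta=2,3,4$, at a fixed timelike ratio of momentum to frequency. Their later papers supply the details~\cite{JR2} and go further~\cite{JR3}. The latter computes the boundary-to-horizon connection matrix by exact WKB, both at a fixed timelike ratio and for sublinearly growing momentum, and factorizes the spectral function into an OPE part and a non-perturbative part. Grassi and Jia~\cite{GJ} show, for even $d$ and timelike momentum, that the Borel sum of the OPE equals the retarded correlator in a wedge around the imaginary frequency axis. They also find the Stokes jump at the edge of this wedge.

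These results express the correlator through Borel sums of divergent series, whose coefficients must be generated order by order. Each kinematic regime needs its own Stokes analysis. The Virasoro block formula~\cite{DGIPZ} applies at finite frequency, but the block is itself given by an expansion in cross-ratios.

Our main result replaces the transseries by one fixed-point equation. It holds at all real frequencies and momenta, for even and odd $d$, and for all $\Delta\in[d/2,d]$. Beyond $d$ and $\Delta$, its only inputs are the two classical actions that appear in the exponents of the transseries. We prove that these numbers determine the spectral function, and we give an iteration that converges to it.

The method descends from the exact quantization of anharmonic oscillators by Voros~\cite{Voros} and from the ODE/IM correspondence~\cite{DT,BLZ}, including its version on a three-punctured sphere~\cite{Lukyanov}. Fioravanti and Gregori~\cite{FG} applied that correspondence to quasinormal modes of other gravitational backgrounds. Avila~\cite{Avila} proved that Voros' scheme converges, using monotonicity and scale invariance. We also use monotonicity, but the temperature breaks scale invariance. In its place we use the sliding method~\cite{BN}, with the momentum as sliding parameter, and the upper and lower limits of~\cite{BP}.

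%~~~~~~~~~~~~~~~~~~~~~~~~~~~~~~~~~~~~~~~~~~~~~~~
\section{Thermal spectral function from Bethe equations}\label{sec:claim}
%~~~~~~~~~~~~~~~~~~~~~~~~~~~~~~~~~~~~~~~~~~~~~~~

Take a holographic CFT on $\mathbb{R}^{d-1,1}$ at temperature $T$, and a scalar primary of dimension $\Delta$ dual to a minimally coupled field. Define
\begin{equation}
\w=\frac{\omega}{2\pi T},\quad \q=\frac{|\mathbf{k}|}{2\pi T},\quad \zeta=\frac{\q}{\w},\quad \xi=\zeta^2,\qquad
\gamma=\frac{\pi}{d},\quad \nu=\Delta-\frac d2,\quad \delta=\frac{\Delta}{d}.
\end{equation}
Thus $\pi\delta=\frac\pi2+\gamma\nu$. The spectral function $\rho$ is odd in $\w$, so we take $\w>0$. We normalize the operator so that $\rho\simeq\w/F_0^2$ as $\w\to0$ at fixed $\zeta$, where $F_0=\Gamma(2\delta)/\Gamma(\delta)^2$.

With $[a]_+=\max(a,0)$, the two classical actions are
\begin{equation}\label{eq:m}
m_1=\frac12\int_0^\infty\frac{s^{\frac1d-1}\,ds}{1+s}\sqrt{[1-\xi(1+s)]_+}\,,\qquad
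m_2=\frac12\int_0^\infty\frac{s^{\frac1d-1}\,ds}{1+s}\sqrt{[\xi(1+s)-1]_+}\,.
\end{equation}
The first decreases strictly for $\xi<1$ and vanishes for $\xi\ge1$. The second vanishes for $\xi\le0$ and increases strictly for $\xi>0$. For $d=4$ and $0\le\zeta\le1$, the parameter $v$ of~\cite{JR1} is $v=\sqrt2\,m_2=\pi-\sqrt2\,m_1$.

We need one integral transform. For $z$ in the open first quadrant, let
\begin{equation}\label{eq:kernel}
\begin{split}
\cC[a,b](z)&=\frac{2z^2}{\pi}\int_0^\infty\frac{dy}{y}\left[\frac{a(y)}{y^2-z^2}+\frac{b(y)}{y^2+z^2}\right],\\
\cP[a,b](z)&=\frac{2\Im z^2}{\pi}\int_0^\infty y\,dy\left[\frac{a(y)}{|y^2-z^2|^2}+\frac{b(y)}{|y^2+z^2|^2}\right].
\end{split}
\end{equation}
Then $\cP=\Im\cC$ is the Poisson integral of the quadrant, with boundary values $a(y)$ at $z=y$ and $b(y)$ at $z=iy$.

The unknown is a pair $N=(N_1,N_2)$ of measurable, locally bounded functions of $y>0$, with values in $\mathbb{Z}_{\ge0}$. We call $N$ \emph{admissible} for $\xi$ if each $N_j$ vanishes near $y=0$, satisfies $N_j(y)/y\to m_j/\pi$ as $y\to\infty$, and vanishes identically when $m_j=0$. We identify functions that agree almost everywhere.

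Let $\cnt(Z)$ be the number of integers $n\ge0$ with $\pi(n+\delta)<Z$. Given $N$, compute in turn
\begin{subequations}\label{eq:map}
\begin{align}
A&=\pi\,\cP[-N_1,N_2],\label{eq:A}\\
\vartheta(y)&=\gamma\nu+A(ye^{i\gamma}), &
u(y)&=\vartheta+\arg\big(1+e^{-\pi y-2i\vartheta}\big),\label{eq:u}\\
Z_3(y)&=A(iye^{-i\gamma})-\tfrac{\pi}{2}y, &
N_3&=\cnt(Z_3),\label{eq:Z3}\\
U&=\cP[u,\pi N_3],\label{eq:U}\\
Z_1(y)&=\tfrac\pi2\,y\sin\gamma-U(ye^{i\gamma}), &
Z_2(y)&=\tfrac\pi2\,y\cos\gamma+U(iye^{-i\gamma}),\label{eq:Z12}
\end{align}
\end{subequations}
with the principal value of $\arg$. This defines a map $\cT N=(\cnt(Z_1),\cnt(Z_2))$, which does not depend on $\zeta$. Finally, set $R(\w)=\cos\gamma\nu-\frac{i\pi\w}{2}\sin\gamma\nu$ and
\begin{equation}\label{eq:rho}
\begin{split}
\rho[N](\w)&=\frac{\sinh\pi\w}{\pi F_0^2}\;\frac{|R(\w)|}{\big|\cosh\big(\frac{\pi\w}{2}+i\vartheta(\w)\big)\big|}\;e^{-\Re S(\w)},\\
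S(\w)&=\pi\,\cC[-N_1,N_2](\w e^{i\gamma})+\cC[u+\arg R,\pi N_3](\w+i0).
\end{split}
\end{equation}

\begin{theorem}
Let $d>2$, $d/2\le\Delta\le d$ and $\zeta\ge0$.
\begin{enumerate}
\item[(a)] The map $\cT$ has exactly one fixed point $N^\xi$ that is admissible for $\xi=\zeta^2$.
\item[(b)] The spectral function is $\rho(\w,\zeta\w)=\rho[N^\xi](\w)$ for every $\w>0$.
\item[(c)] For any admissible $N^{(0)}$, the iterates $N^{(k)}=\cT^kN^{(0)}$ converge to $N^\xi$ almost everywhere, and $\rho[N^{(k)}](\w)\to\rho(\w,\zeta\w)$ for every $\w>0$.
\end{enumerate}
\end{theorem}

One may start, for instance, from $N_j^{(0)}=\lfloor m_jy/\pi+\frac12\rfloor$. At the fixed point, $N_1,N_2,N_3$ count three sequences of positive numbers $\lambda_n,\mu_n,\kappa_n$, which obey the Bethe equations
\begin{equation}\label{eq:bethe}
Z_1(\lambda_n)=Z_2(\mu_n)=Z_3(\kappa_n)=\pi(n+\delta),\qquad n=0,1,2,\dots
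\end{equation}
The $\lambda_n$ are present for $\zeta<1$, the $\mu_n$ for $\zeta>0$, and the $\kappa_n$ for $\zeta>1$.

We first express $\rho$ through a spectral determinant. We then prove the quantization conditions and the convergence, and finally return to the large frequency limit.

%~~~~~~~~~~~~~~~~~~~~~~~~~~~~~~~~~~~~~~~~~~~~~~~
\section{Holographic correlators from a spectral determinant}\label{sec:det}
%~~~~~~~~~~~~~~~~~~~~~~~~~~~~~~~~~~~~~~~~~~~~~~~

The dual geometry is the planar black hole with blackening factor $1-x$, where $x=(r_+/r)^d$ and $T=d\,r_+/4\pi$. The boundary is at $x=0$, the horizon at $x=1$, and the singularity at $x=\infty$. The Klein--Gordon equation is
\begin{equation}\label{eq:wave}
\partial_x\big[(1-x)\,\partial_x\Phi\big]+\left[\frac{\delta(1-\delta)}{x^2}+\frac{\w^2}{4}\,x^{\frac2d-2}\Big(\frac{1}{1-x}-\xi\Big)\right]\Phi=0 .
\end{equation}
The proof deforms the parameters, so we allow all real $d>2$, all $\delta\in[\frac12,1]$ and all real $\xi$.

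Let $\varphi\simeq x^\delta$ be the normalizable solution at the boundary, and $\chi\to1$ the solution that is regular at the singularity. The $\w^2$ term has relative size $x^{2/d}$ at the first point and at most $x^{2/d-1}$ at the second. Both solutions are therefore given by convergent Volterra series. They are entire in $\w^2$ and $\q^2=\xi\w^2$, and continuous in $d$ and $\delta$.

On either side of the horizon, let $h_\w=|1-x|^{-i\w/2}\,(1+O(1-x))$. With the conserved Wronskian $\cW[f,g]=(1-x)(fg'-f'g)$, we have $\cW[h_\w,h_{-\w}]=-i\w$. Define the exterior and interior Jost functions
\begin{equation}
F(\w)=\cW[h_\w,\varphi]\quad(0<x<1),\qquad G(\w)=\cW[h_\w,\chi]\quad(x>1).
\end{equation}
Equivalently,
\begin{equation}\label{eq:expand}
\varphi=\frac{i}{\w}\big[F(\w)h_{-\w}-F(-\w)h_\w\big],\qquad
\chi=\frac{i}{\w}\big[G(\w)h_{-\w}-G(-\w)h_\w\big].
\end{equation}
They satisfy $\overline{F(\w)}=F(-\bar\w)$, and likewise for $G$. After division by $\Gamma(1-i\w)$ both are entire of order at most one, by the Frobenius series for $h_\w$ and the bound $e^{C|\w|}$ on $\varphi$ and $\chi$ at fixed $x$ (cf.~\cite{DIKZ}). In our normalization the holographic spectral function~\cite{SS,FL} is
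\begin{equation}\label{eq:rhoF}
\rho=\frac{\w}{|F(\w)|^2}.
\end{equation}

The negative $x$ axis joins the boundary to the singularity without meeting a horizon. For $x=e^{\pm i\pi}s$ and $E=\w^2e^{\pm2i\gamma}$, Eq.~\eqref{eq:wave} becomes
\begin{equation}\label{eq:SL}
-\partial_s\big[(1+s)\,\partial_s\Phi\big]-\frac{\delta(1-\delta)}{s^2}\,\Phi=\frac E4\,s^{\frac2d-2}\Big(\frac1{1+s}-\xi\Big)\Phi .
\end{equation}
Let $\hat\varphi\simeq s^\delta$ and $\hat\chi\to1$ be its distinguished solutions at $s=0$ and $s=\infty$. The spectral determinant
\begin{equation}
Q(E)=(1+s)\big(\hat\chi\,\partial_s\hat\varphi-\hat\varphi\,\partial_s\hat\chi\big)
\end{equation}
is real on the real axis. It is entire of order at most $\frac12$, by the usual Gronwall bound and the finiteness of $m_1+m_2$.

At $\w=0$ the solutions are $\varphi=x^\delta\,{}_2F_1(\delta,\delta;2\delta;x)$ and $\chi={}_2F_1(\delta,1-\delta;1;1/x)$. Their logarithmic terms give
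\begin{equation}\label{eq:zero}
F(0)=Q(0)=F_0,\qquad G(0)=\frac{\cos\gamma\nu}{\pi}.
\end{equation}
When $\Delta=d$ we have $\chi=1+O(\w^2)$, and so $G=-i\w/2+O(\w^2)$.

\begin{lemma}\label{lem:spec}
The zeros have the following properties.
\begin{enumerate}
\item[(i)] The zeros of $Q$ are real and simple. There are infinitely many positive zeros $\lambda_0^2<\lambda_1^2<\cdots$ if $\xi<1$, and none otherwise. There are infinitely many negative zeros $-\mu_0^2>-\mu_1^2>\cdots$ if $\xi>0$, and none otherwise.
\item[(ii)] For $\Im\w\ge0$ and $\w\ne0$, the zeros of $F$ and $G$ are imaginary and simple. $F$ has infinitely many, $i\kappa_0,i\kappa_1,\dots$, if $\xi>1$, and none otherwise. $G$ has none if $\xi\ge0$.
\item[(iii)] Let $N_1^\xi(y),\dots,N_4^\xi(y)$ count, respectively, the $\lambda_n$, the $\mu_n$, the $\kappa_n$ and the moduli of the zeros of $G$ in (ii) that lie below $y$. Then $N_1^\xi,N_4^\xi$ are non-increasing in $\xi$, and $N_2^\xi,N_3^\xi$ are non-decreasing. Each of $\lambda_n,\mu_n,\kappa_n$ is continuous and strictly monotone in $\xi$, and takes every positive value.
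\item[(iv)] $N_j^\xi(y)/y\to m_j/\pi$ for $j=1,2$. Also, $\mu_n(\xi)\le\mu_n(1)/\sqrt\xi$ for $\xi\ge1$, and $\lambda_n(\xi)\le\lambda_n(0)/\sqrt{1-\xi}$ for $\xi\le0$.
\end{enumerate}
\end{lemma}

\begin{proof}
On each of the intervals $x<0$, $0<x<1$ and $x>1$, the equation has the form $L\Phi=\Lambda W\Phi$. Here $L=-\partial_x|1-x|\partial_x+\cdots$ is the operator at $\w=0$, the eigenvalue $\Lambda$ is $E$ or $\w^2$, and $W$ is a real weight. Up to positive factors, the three weights are $\frac1{1+s}-\xi$, $\frac1{1-x}-\xi$ and $\frac1{x-1}+\xi$.

The equation $L\Phi_0=0$ has a positive solution on each interval, namely $\hat\varphi$, $\varphi$ and $\chi$ at $\w=0$. For $\chi$ this uses $\delta\le1$. A zero of $Q$, or a zero of $F$ or $G$ with $\Im\w>0$, gives a solution obeying the conditions at both ends. The boundary terms then vanish in
\begin{equation}
\int|1-x|\,\Phi_0^2\,\big|(\Phi/\Phi_0)'\big|^2=\Lambda\int W|\Phi|^2 .
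\end{equation}
The left side is positive. Hence $\Lambda$ is real and $\int W\Phi^2\neq0$. This integral is proportional to the derivative of the Wronskian, so the zero is simple. A real zero $\w\ne0$ of $F$ or $G$ would make $\varphi$ or $\chi$ vanish identically, by~\eqref{eq:expand}.

The rest is Sturm theory for a positive $L$~\cite{Zettl}. The number of eigenvalues between $0$ and $\Lambda$ equals the number of nodes of the distinguished solution at $\Lambda$. It cannot decrease when $\Lambda W$ is increased pointwise. It is zero if $\Lambda W\le0$ everywhere, and grows without bound with $|\Lambda|$ if $\Lambda W>0$ on an interval. This gives (i), (ii), the monotonicity of the counts, and the inequalities in (iv).

Simple zeros vary continuously, and first-order perturbation theory shows that they are strictly monotone in $\xi$. They tend to zero as $|\xi|\to\infty$ by comparison. At the threshold where they disappear they tend to infinity, since they have no finite limit point there.

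On a compact range of $s$, the number of nodes of~\eqref{eq:SL} is asymptotic to $\pi^{-1}\int\sqrt{[\Lambda W]_+/(1+s)}\,ds$~\cite{AM}. Comparison with Bessel's equation shows that small neighbourhoods of the two ends add an arbitrarily small multiple of $|\Lambda|^{1/2}$, plus $O(1)$. This gives the limits in (iv).
\end{proof}

Write $N^\xi=(N_1^\xi,N_2^\xi)$. For $\xi\ge0$ it is admissible. Hadamard's theorem gives
\begin{equation}\label{eq:hadamard}
Q(z^2)=F_0\prod_n\Big(1-\frac{z^2}{\lambda_n^2}\Big)\prod_n\Big(1+\frac{z^2}{\mu_n^2}\Big)=F_0\,\exp\big(\pi\,\cC[-N_1^\xi,N_2^\xi](z)\big).
\end{equation}
So the function $A$ of~\eqref{eq:A}, evaluated on $N^\xi$, is $\arg Q(z^2)$.

We now relate $F$, $G$ and $Q$. Continuing through the half plane $\pm\Im x>0$ gives
\begin{equation}\label{eq:cont}
h_\w^{\rm ext}=e^{\mp\pi\w/2}\,h_\w^{\rm int},\qquad \varphi=e^{\pm i\pi\delta}\hat\varphi,\qquad \chi=\hat\chi .
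\end{equation}
Evaluate $\cW[\chi,\varphi]$ at the horizon using~\eqref{eq:expand}, and again on the negative axis, where it equals $-e^{\pm i\pi\delta}Q$. The result is
\begin{equation}
e^{\pm\pi\w/2}F(\w)G(-\w)-e^{\mp\pi\w/2}F(-\w)G(\w)=\pm\,\w\,e^{\pm i\gamma\nu}\,Q(\w^2e^{\pm2i\gamma}).
\end{equation}
Eliminating $F(-\w)G(\w)$ between the two signs, we obtain
\begin{equation}\label{eq:master}
\frac{2\sinh\pi\w}{\w}\,F(\w)\,G(-\w)=e^{\frac{\pi\w}{2}+i\gamma\nu}\,Q(\w^2e^{2i\gamma})+e^{-\frac{\pi\w}{2}-i\gamma\nu}\,Q(\w^2e^{-2i\gamma}).
\end{equation}
For real $\w>0$ this reads
\begin{equation}\label{eq:real}
F\,\overline G=\frac{\w}{\sinh\pi\w}\,\big|Q(\w^2e^{2i\gamma})\big|\,\cosh\Big(\frac{\pi\w}{2}+i\vartheta(\w)\Big).
\end{equation}
The ratio $H=F/G$ therefore has phase $u(\w)$ on the positive axis. It has no zeros or poles in the open first quadrant. Let $U^\xi$ be the branch of $\arg H$ there that equals $u$ on the axis. It is jointly continuous in $\w$ and the parameters.

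\begin{lemma}\label{lem:poisson}
$U^\xi=\cP\big[u,\pi(N_3^\xi-N_4^\xi)\big]$, where $u$ is computed from $N^\xi$.
\end{lemma}

\begin{proof}
If $\Delta<d$, then $H(0)>0$ and $u(0^+)=0$. If $\Delta=d$, then $H\simeq2iF_0/\w$ and $u(0^+)=\frac\pi2$. In both cases $U^\xi$ vanishes on the imaginary axis near the origin. On that axis $H$ is real, and its phase jumps by $\pi$ at each zero and by $-\pi$ at each pole. The two sides thus have the same boundary values.

The order-one Hadamard products of $F$ and $G$, together with Stirling's formula, give $U^\xi=O(|\w|^{1+\epsilon})$. The difference of the two sides is then harmonic, vanishes on the boundary away from isolated points near which it is bounded, and grows more slowly than $|\w|^2$. It is zero by the Phragm\'en--Lindel\"of principle for a quadrant.
\end{proof}

For $\xi\ge0$ we have $N_4^\xi=0$. The analytic functions $\log(HR/\pi F_0)$ and $\cC[u+\arg R,\pi N_3^\xi]$ then have the same imaginary part. Both vanish as $\w\to0$, so they are equal. This gives $|H|$, while~\eqref{eq:hadamard} and~\eqref{eq:real} give $|FG|$. Substituting $|F|^2=|FG|\,|H|$ in~\eqref{eq:rhoF} yields~\eqref{eq:rho}. Part (b) follows once we show that $N_3^\xi=\cnt(Z_3)$.

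%~~~~~~~~~~~~~~~~~~~~~~~~~~~~~~~~~~~~~~~~~~~~~~~
\section{Exact quantization of black hole wave equations}\label{sec:quant}
%~~~~~~~~~~~~~~~~~~~~~~~~~~~~~~~~~~~~~~~~~~~~~~~

Let $Z_1^\xi,Z_2^\xi$ be given by~\eqref{eq:Z12} with $U=U^\xi$, and let $Z_3^\xi$ be given by~\eqref{eq:Z3} with $N=N^\xi$.

\begin{lemma}\label{lem:bethe}
The functions $Z_j^\xi$ satisfy the Bethe equations~\eqref{eq:bethe}.
\end{lemma}

\begin{proof}
\emph{Quantization modulo $\pi$.} At a zero $E$ of $Q$ we have $\hat\varphi=c\,\hat\chi$ with $c$ real. By~\eqref{eq:cont},
\begin{equation}
H(\w)=c\,e^{\pm i\pi\delta\mp\pi\w/2}\qquad\text{when}\quad \w^2e^{\pm2i\gamma}=E .
\end{equation}
Take the lower sign with $\w=\lambda_ne^{i\gamma}$, and the upper sign with $\w=i\mu_ne^{-i\gamma}$. This shows that $Z_1^\xi(\lambda_n)$ and $Z_2^\xi(\mu_n)$ lie in $\pi(\delta+\mathbb{Z})$. At $\w=iy$, Eq.~\eqref{eq:master} becomes
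\begin{equation}\label{eq:imag}
\frac{\sin\pi y}{y}\,F(iy)\,G(-iy)=\big|Q(-y^2e^{2i\gamma})\big|\,\sin\big(\pi\delta-Z_3^\xi(y)\big).
\end{equation}
Since $\sin(\pi y)\,G(-iy)$ is finite, $Z_3^\xi(\kappa_n)$ also lies in $\pi(\delta+\mathbb{Z})$.

Each of these integers is continuous, hence constant, on the connected set of parameters where the root exists. It suffices to compute it at one point or in one limit.

\emph{The integers for $\lambda_n$ and $\mu_n$.} With $\Phi=\sqrt{x/(1-x)}\,\psi$, the wave equation is
\begin{equation}\label{eq:liouville}
(x\partial_x)^2\psi=\left[\frac{\nu^2}{d^2(1-x)}-\frac{x}{4(1-x)^2}-\frac{\w^2}{4}\,\frac{x^{2/d}\,(1-\xi+\xi x)}{(1-x)^2}\right]\psi .
\end{equation}
For $\nu=0$, the inversion $x\to1/x$ preserves this form and exchanges $\varphi$ with $\chi$. It gives
\begin{equation}\label{eq:dual}
G_d(\w;\xi)=F_{\tilde d}(\w;1-\xi),\qquad \frac1d+\frac1{\tilde d}=\frac12 .
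\end{equation}
At the self-dual point $d=4$, $\nu=0$, $\xi=\frac12$ we have $H=1$, so $Z_1^\xi=Z_2^\xi=\pi y/\sqrt8$. Every $\lambda_n$ and $\mu_n$ therefore belongs to the set $\{\sqrt2\,(2l+1):l\in\mathbb{Z}_{\ge0}\}$.

Every element of this set occurs. On the negative axis, with $\eta=\sinh(\frac12\log s)$, Eq.~\eqref{eq:liouville} reads
\begin{equation}
(1+\eta^2)\,\psi''+\eta\,\psi'=\frac{1+E\eta}{4(1+\eta^2)}\,\psi ,
\end{equation}
and $Q(E)=0$ exactly when it has a bounded solution. For real $E$, put $\psi=(1+i\eta)^a(1-i\eta)^{\bar a}P(\eta)$ with $a=\frac14(1-\sqrt{-iE})$. The resulting hypergeometric operator sends $\eta^l$ to $(l+2\Re a)^2\eta^l$ plus lower powers. It has a polynomial solution of degree $l$ when $2\Re a=-l$, that is, when $|E|^{1/2}=\sqrt2\,(2l+1)$. The corresponding $\psi$ is bounded. Hence $\lambda_n=\mu_n=\sqrt2\,(2n+1)$, and the integer is $n$.

\emph{The integer for $\kappa_n$.} Let $\xi\to\infty$ with $\varkappa=y\sqrt\xi$ fixed, so that $\w\to0$ and $\q^2=-\varkappa^2$. The weight in~\eqref{eq:SL} becomes strictly negative. Thus $Z_3^\xi$ tends to $\sum_l\arg(1-\varkappa^2e^{-2i\gamma}/M_l^2)$, with infinitely many real $M_l$. This limit increases strictly from $0$ to $\infty$ with $\varkappa$.

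In the same limit the interior potential $\delta(1-\delta)x^{-2}+\frac14\varkappa^2x^{2/d-2}$ is positive, so $G\neq0$. By~\eqref{eq:imag}, the zeros of $F$ with $\varkappa>0$ are then exactly the points where $Z_3^\xi$ equals $\pi\delta,\pi(1+\delta),\dots$, in this order. By Hurwitz's theorem, $\kappa_n\sqrt\xi$ tends to the one with value $\pi(n+\delta)$.
\end{proof}

The remaining steps use positivity. The kernel of $\cP$ is positive, and $\cP[1,1]=1$. The function $\cnt$ is non-decreasing, and $\cnt(Z+\pi)\le\cnt(Z)+1$. Finally, $u$ increases by $\pi$ when $\vartheta$ does, and
\begin{equation}\label{eq:du}
\frac{\partial u}{\partial\vartheta}=\frac{\sinh\pi y}{\cosh\pi y+\cos2\vartheta}>0 .
\end{equation}

\begin{lemma}\label{lem:count}
$N_j^\xi=\cnt(Z_j^\xi)$ for $j=1,2,3$ and all real $\xi$.
\end{lemma}

\begin{proof}
By Lemmas~\ref{lem:spec} and~\ref{lem:poisson} and the positivity just noted, $A$ and $U^\xi$ increase strictly with $\xi$ at each point of the open quadrant. Fix $y$ and $n$. There is a unique $\xi_n$ with $\lambda_n(\xi_n)=y$, and Lemma~\ref{lem:bethe} gives $Z_1^{\xi_n}(y)=\pi(n+\delta)$. Therefore
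\begin{equation}
Z_1^\xi(y)>\pi(n+\delta)\iff\xi<\xi_n\iff\lambda_n(\xi)<y ,
\end{equation}
where absent roots count as infinite. This is the case $j=1$. The other two are the same, with $\xi>\xi_n$ in the middle.
\end{proof}

This proves part (b) and the existence claim in (a). We turn to convergence, which also gives uniqueness.

For an integer $l\ge0$, write $N\preceq N'+l$ if $N_1\ge N_1'-l$ and $N_2\le N_2'+l$ almost everywhere. Write $U[N]$ and $Z_j[N]$ for the functions~\eqref{eq:map} computed from $N$. Following the inequalities through~\eqref{eq:map} gives
\begin{equation}\label{eq:mono}
N\preceq N'+l\quad\Longrightarrow\quad U[N]\le U[N']+\pi l\quad\text{and}\quad\cT N\preceq\cT N'+l .
\end{equation}
If $N\preceq N'$ and $N\neq N'$, then $U[N]<U[N']$ throughout the open quadrant. Lemmas~\ref{lem:poisson} and~\ref{lem:count} give
\begin{equation}\label{eq:barrier}
\begin{aligned}
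U[N^{\xi'}]&=U^{\xi'}, & \cT N^{\xi'}&=N^{\xi'} &&\text{for }\xi'\ge0,\\
U[N^{\xi'}]&\ge U^{\xi'}, & N^{\xi'}&\preceq\cT N^{\xi'} &&\text{for }\xi'<0 .
\end{aligned}
\end{equation}
The solutions at other momenta thus serve as barriers.

\begin{proof}[Proof of (c) and of uniqueness]
Fix $\xi\ge0$ and an admissible $N^{(0)}$.

\emph{Step 1: bounds.} By Lemma~\ref{lem:spec}(iv), $N^{-L}\preceq N^{(0)}\preceq N^{L}$ for some large $L>\xi$. By~\eqref{eq:mono} and~\eqref{eq:barrier}, every iterate obeys the same bounds. The iterates therefore vanish on a common interval $(0,y_0)$ and are dominated by a common linear function.

Next take any $\xi_-<\xi<\xi_+$. Admissibility gives an $l$ such that $N^{\xi_-}\preceq N^{(0)}+l$ and $N^{(0)}\preceq N^{\xi_+}+l$. These bounds also persist under iteration. Since $m_j$ is continuous in $\xi$, it follows that $N_j^{(k)}(y)/y\to m_j/\pi$ uniformly in $k$.

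\emph{Step 2: the upper limit.} Let $\overline N=(\liminf_kN_1^{(k)},\limsup_kN_2^{(k)})$. By Step 1 it has the same slopes $m_j/\pi$. Fatou's lemma gives $\limsup A[N^{(k)}]\le A[\overline N]$, and the same inequality follows for $u$ and $Z_3$.

The function $Z_3[\overline N]$ is real analytic and tends to zero at $y=0$. It meets the jumps of $\cnt$ only on a discrete set. So the inequality also holds for $N_3$ almost everywhere, and Fatou's lemma gives $\limsup U[N^{(k)}]\le U[\overline N]$. From the definition of $\cT$,
\begin{equation}\label{eq:sub}
\begin{aligned}
\overline N_1(y)\le n\ &\Longrightarrow\ Z_1[\overline N](y)\le\pi(n+\delta),\\
\overline N_2(y)>n\ &\Longrightarrow\ Z_2[\overline N](y)\ge\pi(n+\delta).
\end{aligned}
\end{equation}

\emph{Step 3: sliding.} Let $\xi_*$ be the infimum of all $\xi'\ge\xi$ with $\overline N\preceq N^{\xi'}$. Then $\xi_*\le L$, and $\overline N\preceq N^{\xi_*}$ by continuity of the roots. Suppose that $\xi_*>\xi$. The slopes of $\overline N$ and $N^{\xi_*}$ differ, so $U[\overline N]<U^{\xi_*}$ in the open quadrant.

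We show that $\overline N\preceq N^{\xi'}$ for all $\xi'$ slightly below $\xi_*$. There are three ranges of $y$.
\begin{itemize}
\item For $y<y_0$, both sides vanish.
\item For $y$ above some $y_1$ that is uniform in $\xi'$, consider each component. Either its slopes at $\xi'$ and $\xi$ are strictly ordered, with a uniform gap, or $N_j^{\xi'}$ and $N_j^{\xi_*}$ both vanish identically. In both cases the inequality holds.
\item For $y_0\le y\le y_1$, compactness preserves the strict inequality $U[\overline N]<U^{\xi'}$ on the two rays in~\eqref{eq:Z12}. Then~\eqref{eq:sub} and Lemma~\ref{lem:count} give $N_1^{\xi'}\le\overline N_1$ and $N_2^{\xi'}\ge\overline N_2$.
\end{itemize}
This contradicts the definition of $\xi_*$. Hence $\overline N\preceq N^\xi$.

\emph{Step 4: the lower limit.} Let $\underline N=(\limsup_kN_1^{(k)},\liminf_kN_2^{(k)})$. Now $\liminf U[N^{(k)}]\ge U[\underline N]$, and~\eqref{eq:sub} holds for $\underline N$ with the indices $1$ and $2$ exchanged. Let $\xi_*\ge-L$ be the supremum of all $\xi'\le\xi$ with $N^{\xi'}\preceq\underline N$. If $\xi_*<\xi$, then $U[\underline N]>U[N^{\xi_*}]\ge U^{\xi_*}$ by~\eqref{eq:barrier}. The same three ranges show that $\xi_*$ can be increased, a contradiction.

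Thus $N^\xi\preceq\underline N\preceq\overline N\preceq N^\xi$, and $N^{(k)}\to N^\xi$ almost everywhere. Taking $N^{(0)}$ to be an admissible fixed point proves uniqueness.

\emph{Step 5: the spectral function.} By dominated convergence, $\cC[-N_1^{(k)},N_2^{(k)}]$ converges locally uniformly in the open quadrant. Hence $u^{(k)}$ and its derivative converge locally uniformly for $y>0$, and $N_3^{(k)}$ converges almost everywhere.

Step 1 gives $\vartheta^{(k)}=\gamma\nu+O(y^2)$ near the origin. So $u^{(k)}+\arg R=O(y)$ both at zero and at infinity, uniformly in $k$. Also $0\le N_3^{(k)}\le N_3^L$. We may therefore pass to the limit in~\eqref{eq:rho}, including its principal value integral.
\end{proof}

At the self-dual point the roots found in Lemma~\ref{lem:bethe} give $\pi Q=\cos(\pi\sqrt{E/8})\cosh(\pi\sqrt{E/8})$. Since $H=1$ and $\vartheta=0$ there, the spectral function is elementary:
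\begin{equation}\label{eq:closed}
\rho\big(\w,\w/\sqrt2\big)=4\pi\,\frac{\sinh(\pi\w/2)}{\cosh(\pi\w/2)+\cos(\pi\w/2)}\qquad(d=4,\ \Delta=2).
\end{equation}
At small $\w$ this is $\pi^2\w=\w/F_0^2$, as required. At large $\w$ it reproduces the leading correction of~\cite{JR1} with $v=\pi/2$.

%~~~~~~~~~~~~~~~~~~~~~~~~~~~~~~~~~~~~~~~~~~~~~~~
\section{Bounces and the black hole singularity}\label{sec:bounce}
%~~~~~~~~~~~~~~~~~~~~~~~~~~~~~~~~~~~~~~~~~~~~~~~

We now connect the solution to the transseries, for $0\le\zeta<1$. A factorization into a perturbative part and a bounce part is known in terms of Borel sums~\cite{ACCM,JR3,GJ}. The version below expresses the bounce part through $H$, which the theorem determines at finite frequency.

Fix $\w>0$ and put $\w_1=\w e^{2i\gamma}$. The function $h_1(x)=h^{\rm ext}_{\w_1}(xe^{-2\pi i})$ solves~\eqref{eq:wave} at frequency $\w$. It is ingoing at the neighbouring complex horizon. Continue it through the upper half plane to $0<x<1$, and define
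\begin{equation}
\rho_0=\frac{\cW[\bar h_1,h_1]}{i\,|\cW[h_1,\varphi]|^2}.
\end{equation}
This is the retarded function at the rotated frequency. Indeed, for $2\nu\notin\mathbb{Z}$ write $h_\w\propto x^{1-\delta}(1+\cdots)+K(\w)\varphi$. Then $\rho=\frac d\nu\Im K(\w)$, while $\rho_0=\frac d\nu\Im[e^{-4i\gamma\nu}K(\w_1)]$.

Expand $h_1=\alpha_+h_\w+\alpha_-h_{-\w}$, and set $B=-\alpha_-\overline F/(\alpha_+F)$. Then
\begin{equation}
\cW[\bar h_1,h_1]=i\w\,|\alpha_+|^2(1-|B|^2),\qquad \cW[h_1,\varphi]=\alpha_+F\,(1-B).
\end{equation}
To find $B$, consider $p(h)=\cW[h,\varphi]/\cW[h,\chi]$ in the upper half plane. By~\eqref{eq:cont},
\begin{equation}
p(h_{\pm\w})=e^{\pm\pi\w/2}H(\pm\w),\qquad p(h_1)=e^{2\pi i\delta-\pi\w_1/2}H(\w_1).
\end{equation}
Linearity gives $(1-B)/p(h_1)=1/p(h_\w)-B/p(h_{-\w})$. Whenever $|B|<1$, we conclude that
\begin{equation}\label{eq:factor}
\rho=\rho_0\,\frac{|1-B|^2}{1-|B|^2},\qquad B=Y_1\,\frac{1+Y_2}{1+Y_1},
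\end{equation}
where
\begin{equation}
Y_1=e^{-2i\gamma\nu+\frac\pi2(\w_1-\w)}\,\frac{H(-\w)}{H(\w_1)},\qquad
Y_2=e^{2i\gamma\nu-\frac\pi2(\w_1+\w)}\,\frac{H(\w_1)}{H(\w)} .
\end{equation}

The large frequency behaviour of $H$ needs no turning point analysis. For $0\le\xi<1$ the weights on $0<x<1$ and $x>1$ are positive. A Liouville transformation turns these two problems into Bessel equations of orders $\nu$ and $0$ with integrable perturbations. The standard Jost asymptotics~\cite{Olver,KT} then give
\begin{equation}
H(\w)=C\,(-i\w)^{-\nu}e^{ic\w}\,(1+o(1)),\qquad \Im\w\ge0,
\end{equation}
with $C>0$ and $c$ real.

Since $\cP[y,0]=\Re z$ and $\cP[0,y]=\Im z$, Eq.~\eqref{eq:u} fixes $c=m_2\sin\gamma-m_1\cos\gamma$. Integrating $x^{1/d-1}\sqrt{1-\xi+\xi x}/(1-x)$ around the upper half plane gives $m_1\sin\gamma+m_2\cos\gamma=\pi/2$. Therefore
\begin{equation}
Y_1\simeq e^{-i\pi\nu}\exp\big(2im_1\w e^{i\gamma}\big),\qquad Y_2\simeq\exp\big(-2m_2\w e^{i\gamma}\big).
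\end{equation}
In particular $|B|<1$ at large $\w$, so~\eqref{eq:factor} has a convergent expansion in the number of bounces. Its first term is
\begin{equation}\label{eq:lead}
\frac{\rho}{\rho_0}=1-2b\,e^{-2m_1\w\sin\gamma}\Big[\cos\big(2m_1\w\cos\gamma-\pi\nu\big)+o(1)\Big],\qquad
b=\begin{cases}1,&0<\zeta<1,\\ 2,&\zeta=0.\end{cases}
\end{equation}

For $d=4$ the frequency $\w_1$ is imaginary and $h_{\w_1}$ is real. For integer $\nu$, the flux in $\rho_0$ then comes only from the logarithm in the boundary expansion. Its coefficient is proportional to $(\w^2-\q^2)^\nu$ when $\nu=0,1,2$. In these cases $\rho/\rho_0$ is the function $\rho_{\rm np}$ of~\cite{JR1}, and~\eqref{eq:lead} is the leading term of its transseries. That term locates the first pair of complex-time singularities found there.

The doubling of the bounce at $\zeta=0$, known from~\cite{ACCM}, comes from the factor $1+Y_2$. Its exponent $m_2$ is the action between the turning point and the singularity, and it vanishes at $\zeta=0$.

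The singularity also enters at finite frequency. For $0<\zeta<1$, the levels $\lambda_n$ oscillate between the boundary and the turning point $s=\zeta^{-2}-1$. The levels $\mu_n$ oscillate between that point and the singularity. Both families appear in~\eqref{eq:rho}, and for $\zeta\ge1$ only the second survives. The same roots also determine the interior amplitude, through $|G|^2=|FG|/|H|$.

For $\Delta=d/2$, Eq.~\eqref{eq:dual} identifies that interior amplitude with a boundary observable. The interior of the black hole with $d=3$, $4$ or $6$ is described by the exterior correlator with $\tilde d=6$, $4$ or $3$, respectively, at momentum $\sqrt{\w^2-\q^2}$.

%~~~~~~~~~~~~~~~~~~~~~~~~~~~~~~~~~~~~~~~~~~~~~~~
\section{Discussion}\label{sec:discussion}
%~~~~~~~~~~~~~~~~~~~~~~~~~~~~~~~~~~~~~~~~~~~~~~~

We have shown that two classical actions and the equations~\eqref{eq:map} determine the thermal spectral function on the whole real $(\omega,k)$ plane. The same equations apply at zero momentum, across the light cone, and at frequencies of order $T$. The transseries of~\cite{JR1} is the large frequency expansion of their solution for $d=4$, $\Delta=2,3,4$ and $0<\zeta<1$.

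The result has limits. We have not bounded the rate of convergence, and we have rederived only the leading term of the transseries. For $\Delta>d$, the relation~\eqref{eq:master} still holds, but the interior solution at $\w=0$ has nodes. Then $G$ has additional zeros, and our monotonicity argument does not apply. The derivation also uses the rotation $x\to e^{2\pi i}x$, $\w\to e^{-2i\gamma}\w$ of the neutral planar black hole. Charged and spherical black holes would need a larger set of spectral determinants.

\end{document}
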